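\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vc}{\operatorname{\mathbf{vc}}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\title{Computing the VC-dimension of degenerate graphs\\ from one left neighbourhood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Drange, Greaves, Muzi, and Reidl that
time $n^{\ceil{\log d}+1} d^{O(d)}$ suffices to compute the VC-dimension of a
$d$-degenerate graph on $n$ vertices. The proof rests on one application of the
pigeonhole principle: in a degeneracy ordering, all but logarithmically many
(in~$d$) vertices of a shattered set lie in a single left neighbourhood.

The resulting algorithm needs only arrays of counters and runs in linear space.
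It also reduces the factor $d^{O(d)}$ to $O(d2^d)$ and, for most values of~$d$,
lowers the exponent of~$n$ by one.
\end{abstract}

\section{Introduction}

How many vertices do we have to guess in order to find a largest shattered set
in a sparse graph? In a $d$-degenerate graph such a set can have $d$ or more
elements. Drange, Greaves, Muzi, and Reidl~\cite{DGMR} showed that about
$\log d$ guesses are nonetheless enough. They compute the VC-dimension in time
$n^{\ceil{\log d}+1} d^{O(d)}$, and their precise bound for $d \geq 2$ is
\[
  O\big(n^{\ceil{\log d}+1}\, d^{d+2}\, (2d\log d)^{d+1}\big).
\]

Their proof has two halves. To \emph{locate} a shattered set, they bound its
size by $d+1$, cut it into $\ceil{\log d}+1$ balanced blocks, and show that
either the set is small or each block lies in some left neighbourhood. To
\emph{verify} a candidate, they build a data structure. It stores all subsets
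of all left neighbourhoods in a trie, obtains exact counts by fast M\"obius
inversion, and then corrects these counts for the vertices that have right
neighbours in the candidate.

In Section~\ref{sec:main} we replace each half by a one-paragraph lemma. To
locate the set we use just one left neighbourhood and guess the few missing
vertices directly, so there are no blocks and no bound on the size of the set
is needed. To verify it we leave one vertex unguessed and try all $n$ choices
for it in a single pass over the graph. The saved guess pays for the pass,
which makes the whole data structure unnecessary. The only outside result we
use is that a degeneracy ordering can be found in linear time.

\medskip
\noindent\textbf{\textsf{Prior work.}}
The only earlier proof of the theorem that we know is the one in~\cite{DGMR}.
Our description follows the arXiv version; the journal version announces the
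same bound. We keep two of its ideas: searching left neighbourhoods, and noting
that a vertex adjacent to more than $d$ witnesses has one of them on its right.
There, this is applied to each block in turn. The new step here is to apply it
once, to the witnesses that see almost the whole set.

Coudert, Csik\'os, Ducoffe, and Viennot~\cite{CCDV} gave a practical algorithm,
for closed neighbourhoods, that grows shattered sets vertex by vertex. It
discards vertices of low degree, stores traces as bit masks, and updates a
table of counters by scanning the neighbours of the new vertex.
Lemma~\ref{lem:extend} is essentially their routine, with its cost summed over
all choices of that vertex. Their worst-case bound is $O(n^{k}\Delta)$ for
VC-dimension~$k$ and maximum degree~$\Delta$, which does not give the theorem
because $k$ can be as large as~$d$.

Searching the subsets of one neighbourhood is the usual method for graphs of
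bounded maximum degree, see Shahrokhi~\cite{Sha} and Foucaud, Gahlawat,
Mc~Inerney, and Tale~\cite{FGMT}. Shahrokhi also obtains time
$n^{O(\log\hat\delta)}$ for a hypergraph notion of degeneracy~$\hat\delta$. This
parameter is at least $2^{k-1}$, so it can be exponential in~$d$.

\section{Preliminaries}

Throughout, $G$ is a simple graph with $n \geq 2$ vertices and $m$ edges, given
by adjacency lists. Logarithms are binary, and we work on a RAM with words of
$\Theta(\log n)$ bits.

The \emph{trace} of a vertex~$u$ on a set $S \subseteq V(G)$ is $N(u) \cap S$,
where $N(u)$ is the open neighbourhood. We call $u$ a \emph{witness} for this
subset of~$S$. The set $S$ is \emph{shattered} if each of its subsets has a
witness, and the \emph{VC-dimension} $\vc(G)$ is the maximum size of a
shattered set. We call a set $X$ \emph{extendable} if $X \cup \{v\}$ is
shattered for some vertex $v \notin X$.

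The graph $G$ is \emph{$d$-degenerate} if its vertices can be arranged from
left to right so that each has at most $d$ neighbours on its left. In that case
$m \leq dn$, and such an ordering can be found in time $O(n+m)$~\cite{MB}. Given
the ordering, the \emph{closed left neighbourhood} $N^-[w]$ consists of~$w$ and
the neighbours of~$w$ on its left, so $|N^-[w]| \leq d+1$.

\section{Finding a largest shattered set}
\label{sec:main}

\begin{theorem}\label{thm:main}
  Let $G$ be a $d$-degenerate graph, $d \geq 1$. Then $\vc(G)$ can be computed
  in time $O(d2^d n^{\ceil{\log d}+1})$ and space $O(n+m)$. For $d \geq 2$ the
  running time is in fact $O(d2^d n^{\ceil{\log(d+2)}})$.
\end{theorem}

\noindent
For $d \geq 2$ the second bound implies the first, as $d+2 \leq 2d$. Its
exponent is smaller by one unless $d$ or $d+1$ is a power of two. We need two
lemmas, the first of which tells us where to look.

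\begin{lemma}\label{lem:cover}
  Fix a $d$-degenerate ordering of~$G$ and let $p = \ceil{\log(d+2)}$. For
  every non-empty shattered set~$S$ there is a vertex~$w$ with
  $|S \setminus N^-[w]| \leq p-1$.
\end{lemma}
\begin{proof}
  Let $s$ be the rightmost vertex of~$S$. If $|S| \leq p$, take $w = s$.
  Otherwise fix a set $P \subseteq S \setminus \{s\}$ of size~$p$, and for each
  proper subset $T \subsetneq P$ choose a witness $w_T$ for $S \setminus T$.
  These are $2^p - 1 > d$ distinct neighbours of~$s$, so some $w_T$ lies to the
  right of~$s$, and hence to the right of all of~$S$. For this vertex
  $S \setminus N^-[w_T] = T$, which has at most $p-1$ elements.
\end{proof}

\noindent
The second lemma finds the final vertex of a shattered set once the others are
known.

\begin{lemma}\label{lem:extend}
  Given $X \subseteq V(G)$, we can decide in time and space $O(n+m)$ whether
  $X$ is extendable.
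\end{lemma}
\begin{proof}
  If $2^{|X|} > n$, there are too few witnesses and the answer is no. Otherwise
  the subsets of~$X$, written as bit masks, are integers below~$n$ and can index
  an array. Scan the adjacency lists of the vertices in~$X$ to find the trace
  on~$X$ of every vertex of~$G$, and count the number $c[Y]$ of vertices with
  each trace~$Y$. This takes time $O(n+m)$. For $v \notin X$, let $c_v[Y]$ be
  the number of neighbours of~$v$ with trace~$Y$. As subsets of $X \cup \{v\}$,
  the sets $Y \cup \{v\}$ and $Y$ have $c_v[Y]$ and $c[Y] - c_v[Y]$ witnesses,
  respectively. Thus $X \cup \{v\}$ is shattered if and only if
  \[
    0 < c_v[Y] < c[Y] \qquad \text{for all } Y \subseteq X.
  \]
  If $\deg(v) < 2^{|X|}$, this fails and we skip~$v$. Otherwise the array $c_v$
  has at most $\deg(v)$ entries, so we can clear, fill and check it in time
  $O(\deg(v))$. Summing over all~$v$ gives $O(n+m)$.
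\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $d \geq 2$ and $p = \ceil{\log(d+2)} \geq 2$. We compute a $d$-degenerate
  ordering and run the following loop, using Lemma~\ref{lem:extend} for the
  test.

  \medskip
  \begin{algorithm}[H]
    \DontPrintSemicolon
    $k \leftarrow 0$\;
    \For{$w \in V(G)$, $A \subseteq N^-[w]$, and $B \subseteq V(G)$ with
         $|B| \leq p-2$}{
      \lIf{$A \cup B$ is extendable}{$k \leftarrow \max\{k,\ |A \cup B|+1\}$}
    }
    \Return $k$\;
  \end{algorithm}
  \medskip

  \noindent
  The value $k$ is always the size of a shattered set, so $k \leq \vc(G)$.
  Conversely, let $S$ be a non-empty shattered set and take $w$ from
  Lemma~\ref{lem:cover}. Delete one vertex from~$S$, choosing it outside
  $N^-[w]$ if possible. The remaining set $X$ is extendable and has at most
  $p-2$ vertices outside $N^-[w]$. The loop therefore tests it, with
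  $A = X \cap N^-[w]$ and $B = X \setminus N^-[w]$, and returns $k \geq |S|$.
  Hence the output is $\vc(G)$.

  There are $n$ choices for~$w$, at most $2^{d+1}$ for~$A$, and at most
  $\sum_{i=0}^{p-2} n^i \leq 2n^{p-2}$ for~$B$. Each iteration takes time
  $O(n+m) = O(dn)$, for a total of $O(d2^d n^p)$. The triples are generated one
  at a time, so the space used is $O(n+m)$.

  It remains to obtain linear time for $d = 1$, where $G$ is a forest. Here two
  vertices have at most one common neighbour, so no three vertices are
  shattered. If a pair $\{x,y\}$ is shattered, then $x$ and $y$ have a common
  neighbour and both have degree at least two. These conditions also suffice:
  the common neighbour witnesses $\{x,y\}$, further neighbours of $x$ and $y$
  witness $\{x\}$ and $\{y\}$, and $x$ witnesses $\varnothing$ because $G$ has
  no triangle. So $\vc(G) = 2$ exactly when some vertex has two neighbours of
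  degree at least two, which we check in time $O(n)$. Otherwise $\vc(G)$ is $1$
  if $G$ has an edge and $0$ if it has none.
\end{proof}

\section{Conclusion}

One left neighbourhood, $\ceil{\log(d+2)}-2$ further guesses and a linear scan
suffice to find a largest shattered set in a $d$-degenerate graph. This proves
the VC-dimension theorem of~\cite{DGMR} for every $d \geq 1$, with a smaller
dependence on~$d$ and without their data structure. That structure answers
queries in time independent of~$n$, which matters for the pattern-counting and
linear-time approximation results of the same paper. We have not addressed
those results here.

\end{document}
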